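\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathscr{R}}
\def\U{\mathscr{U}}
\def\X{\mathscr{X}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\APL{A_{\mathrm{PL}}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A Converse to Pasternack's Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasternack showed that the characteristic forms of the normal bundle of a Riemannian foliation of codimension $q$ vanish above degree $q$. We prove a converse, with no restriction on dimension. If the rational characteristic classes of an oriented vector bundle of rank $q$ vanish above degree $q$ at the level of cochains, then the bundle is induced from the tangent bundle of the classifying stack for Riemannian metrics. As an application, we decide which co-oriented plane fields on an open manifold are homotopic to Riemannian foliations in three situations: when the manifold is formal, when its dimension is at most $2q$, and when $q$ is $2$, $3$, $5$ or $7$. For example, in codimension three the only condition is the vanishing of the first rational Pontryagin class. We also show that the sphere $S^q$ is a retract of the classifying space for framed Riemannian foliations, which settles a problem of Hurder in the negative.
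\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the existence problem for Riemannian foliations. We show that a vector bundle which satisfies Pasternack's vanishing theorem in the sense of rational homotopy theory is the normal bundle of a Riemannian Haefliger structure, whatever the dimension of its base.

Oriented Riemannian metrics form a sheaf on the site of $q$-manifolds and local diffeomorphisms. By a theorem of Carchedi \cite{prol}, this sheaf determines an \'etale differentiable stack $\R$, presented by Haefliger's groupoid $R\Gamma_q^+$. The tangent bundle of $\R$ is classified by a map
$$\nu:BR\Gamma_q^+\longrightarrow BSO(q).$$
Haefliger \cite{Haefliger} proved that a co-oriented plane field of codimension $q$ on an open manifold is homotopic to a Riemannian foliation exactly when the classifying map of its normal bundle lifts through $\nu$. To use this criterion, one has to know which maps lift.

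There are two classical constraints. Pasternack \cite{Pasternack}, sharpening Bott's vanishing theorem, showed that $\nu^*$ is zero on real cohomology in degrees above $q$. Hurder \cite{Hurder81} showed that the homotopy fiber $FR\Gamma_q$ of $\nu$ is $(q-1)$-connected, so that every bundle over a complex of dimension at most $q$ lifts. In higher dimensions, the obstructions take values in the homotopy groups of $FR\Gamma_q$. These groups have not been computed, and we shall see that they contain all the homotopy groups of $S^q$. Moreover, Pasternack's theorem fails integrally: by the argument of Bott and Heitsch \cite{BH}, no Pontryagin monomial dies in the integral cohomology of $BR\Gamma_q^+$. We refer to \cite{Hurder08} for a survey.

We bypass the unknown homotopy groups. Let $Z_q\to BSO(q)$ be the space obtained by truncating the rational cohomology ring of $BSO(q)$ above degree $q$, while leaving its mod $p$ homology unchanged for every prime $p$ (Definition \ref{dfn:Z}). Our main result is that this map lifts through $\nu$, although $Z_q$ has homology in arbitrarily high degrees.

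\subsection{Flat pieces and curved pieces}
The geometry behind the lift is as follows. Every subgroup $P$ of $SO(q)$, given the discrete topology, acts by isometries on Euclidean space. The quotient stack $[\RR^q/P^\delta]$ is therefore a flat piece of $\R$. Its real characteristic classes vanish, but it can carry torsion classes in all degrees. Using the decomposition theorem of Jackowski, McClure and Oliver \cite{JMO}, we assemble such pieces into a space which accounts for all of $BSO(q)$ at each prime, and for none of it rationally. The space $Z_q$ is obtained from this one by attaching \emph{rational} cells of dimension at most $q$.

Below dimension $q$, these cells lift by Hurder's theorem. A rational $q$-cell, however, involves ordinary cells of dimension $q+1$, and to lift it one needs a $q$-cycle which is infinitely divisible modulo the flat pieces. We obtain such cycles from circle actions. Suppose the circle acts isometrically on a closed manifold $N$, with isolated fixed points near which the metric is flat. Then the quotient of $N$ by the cyclic group of order $n$ behaves like ``$1/n$ of $N$'', up to a contribution from flat cone points.

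Several of these ideas have precedents. The use of finite subgroups goes back to Bott and Heitsch \cite{BH}. Milnor \cite{Milnor} combined the normalizer of a maximal torus with the transfer to compare the homology of $BG^\delta$ and $BG$, and Friedlander and Mislin \cite{FM} approximated $BG$ by classifying spaces of locally finite groups. The closest earlier work is the recent solution by Qian and Tang \cite{QT} of the existence problem for complex structures on open manifolds. They too use that the homology of the classifying space of a torus, relative to that of its torsion subgroup, is rational, and they too use torus actions with linear germs at fixed points. Their argument passes through the transfer and takes place in the stable range. The decomposition of \cite{JMO} is unstable, which is why no bound on the dimension appears here.

\subsection{Organization and main results}

In Section \ref{sec:adm}, we define what it means for an oriented bundle of rank $q$ to be \emph{$\QQ$-admissible} or \emph{$\RR$-admissible}. Roughly, its characteristic classes of degree greater than $q$ must vanish, together with the associated Massey products, in a coherent way. Pasternack's argument shows that the normal bundle of a Riemannian foliation is $\RR$-admissible. We then compare the two notions.

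Section \ref{sec:flat} assembles the flat pieces. In Section \ref{sec:cells}, we attach the rational cells and prove the main theorem:

\begin{thm}\label{thm:main}
For every $q\ge 2$, the map $Z_q\to BSO(q)$ lifts, up to homotopy, through $\nu$. Consequently, every $\QQ$-admissible oriented vector bundle of rank $q$, over any CW complex, is the normal bundle of a Riemannian Haefliger structure.
\end{thm}

This has the following consequence for foliations:

\begin{thm}\label{thm:fol}
Let $M$ be an open manifold, and let $H\subset TM$ be a plane field of codimension $q\geq 2$ with oriented normal bundle $\xi=TM/H$. Consider the following conditions:
\begin{itemize}
\item[1)] $\xi$ is $\QQ$-admissible.
\item[2)] $H$ is homotopic to the tangent bundle of a Riemannian foliation.
\item[3)] $\xi$ is $\RR$-admissible.
\item[4)] Every rational characteristic class of $\xi$ of degree greater than $q$ vanishes.
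\end{itemize}
Each condition implies the next. If $\dim M\le 2q$, the first three are equivalent. If $M$ is formal over $\QQ$, or if $q\in\{2,3,5,7\}$, all four are equivalent.
\end{thm}

\begin{cor}\label{cor:torsion}
On an open manifold, a co-oriented plane field of codimension at least two is homotopic to a Riemannian foliation if the rational Pontryagin and Euler classes of its normal bundle vanish.
\end{cor}

Outside the cases listed in Theorem \ref{thm:fol}, we do not close the gap between conditions 1) and 3), so the existence problem is not completely solved there. Our results also say nothing about foliations of closed manifolds.

Finally, in Section \ref{sec:sphere}, we show that the homotopy groups which we have avoided are in fact complicated:

\begin{thm}\label{thm:sphere}
For every $q\ge2$, the sphere $S^q$ is a homotopy retract of $FR\Gamma_q$ and of $BR\Gamma_q^+$.
\end{thm}

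In particular, the transverse volume $\pi_2(FR\Gamma_2)\to\RR$ is not an isomorphism. Proving that it is one was posed as a problem in \cite[Section 2]{Hurder08}.

Appendix \ref{sec:cited} states the results from the literature on which the proofs depend.

\subsection{Conventions}\label{sec:conv}
We fix $q\geq 2$ and write
$$G=SO(q),\qquad B=BG,\qquad E=BR\Gamma_q^+,\qquad F=FR\Gamma_q.$$
A manifold is \emph{open} if it has no compact component. Manifolds are Hausdorff and second countable, with one indicated exception in Section \ref{sec:sphere}. Spaces are replaced by CW approximations whenever needed, and relative homology and homotopy groups of a map are those of its mapping cylinder. Homology has integer coefficients unless others are shown. A \emph{mod $p$ equivalence} is a map inducing an isomorphism on $H_*(-;\FF_p)$. If a map is a mod $p$ equivalence for every prime $p$, then its relative homology groups are $\QQ$-vector spaces. We use this fact repeatedly.

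The homotopy type $B\X$ of an \'etale stack $\X$ is the classifying space of any groupoid presenting it. It is functorial, and it turns a cover by two open substacks into a homotopy pushout \cite{Noohi,homotopy}. Thus $E=B\R$.

A superscript $\delta$ indicates the discrete topology, and $N_{h\Gamma}$ denotes a homotopy orbit space. Suppose a discrete group $\Gamma$ acts on an oriented Riemannian $q$-manifold $N$ by orientation-preserving isometries. The metric is then classified by a local diffeomorphism $[N/\Gamma]\to\R$. This gives a map
\begin{equation}\label{eq:classify}
N_{h\Gamma}\longrightarrow E,
\end{equation}
whose composite with $\nu$ classifies $(TN)_{h\Gamma}$. For $G^\delta$ acting on Euclidean space, we denote this map by
$$\lambda:BG^\delta\longrightarrow E.$$
The composite $\nu\lambda$ is the canonical map $BG^\delta\to B$.

\section{Admissible Bundles}\label{sec:adm}

\subsection{Basic definitions}
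We use the language of Sullivan models, for which our reference is \cite{FHT}. By a \emph{dga} we mean a commutative differential graded algebra over $\QQ$. Let $S=H^*(B;\QQ)$, with zero differential, so that
$$S=\QQ[p_1,\dots,p_m]\ \ \text{if } q=2m+1,\qquad S=\QQ[p_1,\dots,p_{m-1},e]\ \ \text{if } q=2m.$$
Let $\overline S=S/S^{>q}$ be its truncation. Choose a minimal relative Sullivan model
$$S\longrightarrow (S\otimes\Lambda W,d)\stackrel{\sim}{\longrightarrow}\overline S .$$
The map $S\to\overline S$ is surjective, and it is bijective in degrees at most $q$. Hence the graded vector space $W$, which is of finite type, is concentrated in degrees at least $q$.

\begin{dfn}
Let $C$ be a dga. A homomorphism of graded algebras $c:S\to H^*(C)$ is \textbf{admissible} if some dga map $\varphi:S\to C$ inducing $c$ extends to a dga map $S\otimes \Lambda W\to C$.
\end{dfn}

\begin{lem}\label{lem:inv}
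If $c$ is admissible, then every dga map $S\to C$ inducing $c$ extends over $S\otimes\Lambda W$. If $u:C\to C'$ is a quasi-isomorphism, then $c$ is admissible if and only if $u_*c$ is.
\end{lem}

\begin{proof}
The algebra $S$ is free with zero differential, so any two maps inducing $c$ are homotopic. The first statement then follows from the homotopy extension property of the cofibration $S\to S\otimes\Lambda W$. In the second statement, one direction is obvious. For the other, choose $\varphi$ inducing $c$. By the first statement $u\varphi$ extends. By the lifting lemma \cite[Section 14]{FHT}, this extension lifts through $u$, up to homotopy relative to $S$, to an extension of $\varphi$.
\end{proof}

For $k=\QQ$ or $\RR$, let $\APL(K;k)$ denote the dga of polynomial forms on $K$ with coefficients in $k$.

\begin{dfn}
An oriented vector bundle $\xi$ of rank $q$ over a space $K$ is \textbf{$k$-admissible} if its characteristic homomorphism $S\to H^*(K;k)$ is admissible for the dga $\APL(K;k)$.
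\end{dfn}

By Lemma \ref{lem:inv}, this notion is invariant under homotopy equivalences of the base. When $K$ is a manifold and $k=\RR$, it may be tested in the de Rham complex.

Write $\langle C\rangle$ for the spatial realization of a dga $C$. A quasi-isomorphism $S\to \APL(B;\QQ)$ inducing the identity is adjoint to a rationalization $B\to\langle S\rangle$. The map $\langle S\otimes\Lambda W\rangle\to\langle S\rangle$ is a fibration, and its fiber $\langle\Lambda W\rangle$ is a simply connected rational space \cite[Section 17]{FHT}.

\begin{dfn}\label{dfn:Z}
The space $Z_q$ is the pullback
$$\xymatrix{Z_q\ar[r]\ar[d]&\langle S\otimes\Lambda W\rangle\ar[d]\\ B\ar[r]&\langle S\rangle.}$$
\end{dfn}

By adjunction, a bundle is $\QQ$-admissible if and only if its classifying map lifts to $Z_q$. We will recognize $Z_q$ by means of its homology.

\begin{dfn}
Let $k\ge1$. A map $Y\to B$ is a \textbf{$k$-stage} if
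\begin{itemize}
\item[i)] it is a mod $p$ equivalence for every prime $p$,
\item[ii)] $H_j(Y;\QQ)\to H_j(B;\QQ)$ is an isomorphism for $j\le k$, and
\item[iii)] $H_j(Y;\QQ)=0$ for $j>k$.
\end{itemize}
\end{dfn}

\begin{rmk}\label{rmk:stage}
If $Y\to B$ is a $k$-stage, the groups $H_j(B,Y)$ are rational by i). Hence they vanish for $j\le k$, and they are canonically isomorphic to $H_j(B;\QQ)$ for $j>k$.
\end{rmk}

\begin{prop}\label{prop:recog}
Let $Y\to B$ be a $q$-stage with $Y$ simply connected. Then $Y$ is homotopy equivalent to $Z_q$ over $B$.
\end{prop}

\begin{proof}
We extend the characteristic map $S\to\APL(Y;\QQ)$ over the generators of $W$, one at a time. The obstruction for a generator $w$ lies in $H^{\deg w+1}(Y;\QQ)$, which vanishes because $\deg w\ge q$. So there is a map $f:Y\to Z_q$ over $B$.

The fiber of $Z_q\to B$ is simply connected and rational. Therefore $Z_q$ is simply connected, and $Z_q\to B$ is a mod $p$ equivalence for all $p$. Hence so is $f$. The top arrow in Definition \ref{dfn:Z} is a rational equivalence, because the bottom one is. So $H^*(Z_q;\QQ)$ and $H^*(Y;\QQ)$ are both the quotient $\overline S$ of $S$, and $f$ is a rational homology equivalence. Thus $f$ is an integral homology equivalence between simply connected spaces.
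\end{proof}

\subsection{Criteria for admissibility}

\begin{prop}\label{prop:criteria}
Let $\xi$ be an oriented vector bundle of rank $q$ over $K$.
\begin{itemize}
\item[i)] If $\xi$ is $\RR$-admissible, its rational characteristic classes of degree greater than $q$ vanish.
\item[ii)] Suppose these classes vanish. If $K$ is formal over $\QQ$, or if $q\in\{2,3,5,7\}$, then $\xi$ is $\QQ$-admissible.
\item[iii)] Suppose $K$ is a simplicial complex of dimension less than $2q$. If $\xi$ is $\RR$-admissible, then it is $\QQ$-admissible.
\end{itemize}
\end{prop}

\begin{proof}
i) The homomorphism $S\to H^*(K;\RR)$ factors through $H^*(S\otimes\Lambda W)=\overline S$, and rational cohomology injects into real cohomology.

ii) If $K$ is formal, Lemma \ref{lem:inv} lets us replace $\APL(K;\QQ)$ by $H^*(K;\QQ)$. By hypothesis $S\to H^*(K;\QQ)$ factors through $\overline S$, so it extends over $S\otimes\Lambda W$. For $q=2,3,5,7$, the ideal $S^{>q}$ is generated by the regular sequence
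$$(e^2),\qquad (p_1),\qquad (p_1^2,p_2),\qquad (p_1^2,p_2,p_3),$$
respectively. So $S\otimes \Lambda W$ is the Koszul complex of this sequence, and an extension is just a choice of a primitive for the image of each of its members.

iii) We use polynomial forms on the given triangulation, and these vanish in degrees at least $2q$. Choose $\varphi:S\to\APL(K;\QQ)$ inducing the characteristic homomorphism. By Lemma \ref{lem:inv}, it extends to a dga map $\psi:S\otimes\Lambda W\to\APL(K;\RR)$. Choose a $\QQ$-linear map $r:\RR\to\QQ$ with $r(1)=1$. Applying it to coefficients gives a retraction
$$r:\APL(K;\RR)\to\APL(K;\QQ)$$
of differential $\APL(K;\QQ)$-modules. Then $r\psi$ is a map of differential $S$-modules extending $\varphi$. It is also multiplicative. Indeed, by $S$-linearity it is enough to check this on the product of two elements of the ideal generated by $W$. Such a product has degree at least $2q$, so both sides are zero.
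\end{proof}

\section{The Flat Pieces}\label{sec:flat}

By Theorem \ref{thm:hurder}, $\pi_j(B,E)=0$ for $j\le q$. In particular, $E$ is simply connected, and
\begin{equation}\label{eq:conn}
H_j(B,E)=0\qquad\text{for } j\le q.
\end{equation}
In this section, we lift a $1$-stage through $\nu$. We regard $D=\QQ/\ZZ$ as the discrete group of roots of unity in the circle, and we write $D_p$ for its $p$-primary part.

\begin{prop}\label{prop:flat}
There is a map $A\to E$ with the following properties:
\begin{itemize}
\item[i)] The composite $A\to B$ is a $1$-stage.
\item[ii)] If $q\ge3$, then $A$ is simply connected. If $q=2$, then $A=BD$.
\item[iii)] For every continuous homomorphism $\rho:S^1\to G$ and every prime $p$, the composite
$$BD_p\stackrel{B\rho}{\longrightarrow}BG^\delta\stackrel{\lambda}{\longrightarrow}E$$
factors through $A$ up to homotopy.
\end{itemize}
\end{prop}

\begin{proof}
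Suppose first that $q=2$. We take the restriction of $\lambda$ to $BD$. The homotopy fiber of $BD\to BS^1$ is
\begin{equation}\label{eq:fiber}
(S^1)_{hD}\simeq \RR_{h\QQ}\simeq B\QQ,
\end{equation}
which is $\FF_p$-acyclic for all $p$. The space $BD$ is $\QQ$-acyclic, since $D$ is a union of finite groups. This gives i), and iii) holds because $\rho(D)\subset D$.

Now let $q\geq 3$. We fix a prime $p$ and proceed in three steps.

\emph{Step 1.} Let $\mathcal{O}_p$ be the category of orbits $G/P$ with $P$ $p$-stubborn (see Appendix \ref{sec:cited}). Its morphism spaces are finite, so it is an ordinary discrete category. We may therefore give each orbit the discrete topology and form
$$X=\hocolim_{G/P\in\mathcal{O}_p}\ \big((G/P)^\delta\big)_{hG^\delta}.$$
There is a commutative square
$$\xymatrix{X\ar[r]\ar[d]&\hocolim\limits_{G/P\in\mathcal{O}_p}\ (G/P)_{hG}\ar[d]\\ BG^\delta\ar[r]&B.}$$
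The right-hand arrow is a mod $p$ equivalence by Theorem \ref{thm:jmo}. The top arrow is a homotopy colimit of the maps $BP^\delta\to BP$. The identity component of $P$ is a torus, say with Lie algebra $\mathfrak t$, so the homotopy fiber of $BP^\delta\to BP$ is $B\mathfrak t^\delta$. This fiber is $\FF_p$-acyclic, because $\mathfrak t$ is a $\QQ$-vector space. So the top arrow is a mod $p$ equivalence as well. Composing the left-hand arrow with $\lambda$, we obtain a map $X\to E$ such that $X\to B$ is a mod $p$ equivalence. In particular, $X$ is connected.

Let $T$ be a maximal torus of $G$, and let $P_0\subset N_G(T)$ be the preimage of a Sylow $p$-subgroup of the Weyl group. Since $N_G(P_0)\subset N_G(T)$, the group $N_G(P_0)/P_0$ is finite of order prime to $p$. Hence $P_0$ is $p$-stubborn, and $BT^\delta\to BG^\delta$ factors through $X$. Every $\rho$ as in iii) is conjugate to a homomorphism into $T$. So $\lambda\circ B\rho:BD_p\to E$ factors through $X$ up to homotopy.

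\emph{Step 2.} We make $X$ simply connected. Attach $2$-cells which kill its fundamental group, and call the result $X'$. The map to $E$ extends over $X'$, since $E$ is simply connected. The induced map $H_j(X';\FF_p)\to H_j(B;\FF_p)$ is bijective for $j\neq2$ and surjective for $j=2$. Choose elements $\alpha_i\in\pi_2(X')$ whose images form a basis of the kernel in degree $2$. If $p$ is odd, replace each $\alpha_i$ by $2\alpha_i$.

As $q\ge 3$, we have $\pi_2(E)=\pi_2(B)=\ZZ/2=H_2(B;\FF_2)$. So each $\alpha_i$ dies in $E$, whether $p$ is even or odd. Attach $3$-cells along the $\alpha_i$, and extend the map to $E$ over the resulting space $X''$. Since the $\alpha_i$ are linearly independent mod $p$, this kills the kernel and changes no other mod $p$ homology group. So $X''$ is simply connected, and $X''\to B$ is a mod $p$ equivalence.

\emph{Step 3.} Let $A_{(p)}$ be the homotopy fiber of the localization $X''\to X''[1/p]$. Its homotopy groups are $p$-primary torsion groups, and
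$$\pi_1(A_{(p)})=\pi_2(X'')\otimes D_p=\varinjlim_n H_2(X'';\ZZ/p^n)\cong\varinjlim_n H_2(B;\ZZ/p^n)=\ZZ/2\otimes D_p=0.$$
Hence the reduced homology of $A_{(p)}$ is $p$-primary torsion. The homotopy fiber of $A_{(p)}\to X''$ is $\Omega (X''[1/p])$, which is $\FF_p$-acyclic. So $A_{(p)}\to B$ is a mod $p$ equivalence. Finally, $BD_p$ is $\ZZ[1/p]$-acyclic, so every map $BD_p\to X''[1/p]$ is null-homotopic. Therefore every map $BD_p\to X''$ lifts to $A_{(p)}$.

The wedge $A=\bigvee_pA_{(p)}$ is simply connected and $\QQ$-acyclic, and its mod $p$ homology is that of $A_{(p)}$. So it has all the required properties.
\end{proof}

\section{The Curved Pieces}\label{sec:cells}

\subsection{Attaching rational cells}

\begin{lem}\label{lem:attach}
Let $2\le k\le q$, and let $Y\to E$ be a map such that $Y\to B$ is a $(k-1)$-stage. Assume either that $Y$ is simply connected, or that $k=2$ and $Y=BD$. Suppose that the homomorphism
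$$\nu_*:H_k(E,Y)\longrightarrow H_k(B,Y)=H_k(B;\QQ)$$
has a section. Then $Y\to E$ extends to a map $Y'\to E$ such that $Y'$ is simply connected and $Y'\to B$ is a $k$-stage.
\end{lem}

\begin{proof}
Write $V=H_k(B;\QQ)$, let $\sigma:V\to H_k(E,Y)$ be the section, and choose a resolution
$$0\to R_1\to R_0\to V\to0$$
by free abelian groups. By Remark \ref{rmk:stage} and (\ref{eq:conn}), $H_j(E,Y)=0$ for $j<k$.

Suppose that $Y$ is simply connected. Then $\pi_k(E,Y)=H_k(E,Y)$ by the Hurewicz theorem. For each basis element of $R_0$, attach a $k$-cell to $Y$, together with a map of this cell to $E$, representing the image of that element under $\sigma$. Call the result $Y_1$. Then $\pi_k(Y_1,Y)=R_0$, and in the exact sequence
$$\pi_{k+1}(E,Y_1)\longrightarrow\pi_k(Y_1,Y)\longrightarrow\pi_k(E,Y)$$
the kernel of the second arrow is $R_1$. Lift a basis of $R_1$ to $\pi_{k+1}(E,Y_1)$, and attach the corresponding $(k+1)$-cells. This gives a simply connected space $Y'$ with a map to $E$.

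Suppose instead that $k=2$ and $Y=BD$. The Hurewicz map $\pi_2(E,Y)\to H_2(E,Y)$ is still surjective, so we can form $Y_1$ as before. The boundary map $V=H_2(B,Y)\to H_1(Y)=D$ is surjective, so $Y_1$ is simply connected. An element of $R_1\subset H_2(Y_1,Y)$ has zero boundary, so it comes from a class in $H_2(Y_1)=\pi_2(Y_1)$. The image of this class in $H_2(E)=\pi_2(E)$ dies in $H_2(E,Y)$. It is therefore zero, because $H_2(BD)=0$. So we can again attach $3$-cells along a basis of $R_1$, and extend the map to $E$ over the resulting simply connected space $Y'$.

In both cases, the cellular chain complex of $(Y',Y)$ is $R_1\to R_0$. So $H_*(Y',Y)$ is $V$, concentrated in degree $k$, and it maps isomorphically to $H_k(B,Y)$. As $V$ is rational, $Y\to Y'$ is a mod $p$ equivalence for all $p$. It follows that $Y'\to B$ is a $k$-stage.
\end{proof}

For $k<q$, the map $\nu_*$ in Lemma \ref{lem:attach} is an isomorphism by (\ref{eq:conn}). For $k=q$, (\ref{eq:conn}) only says that it is surjective, and a surjection onto $\QQ$ need not split. We now construct a section geometrically.

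\subsection{Circle actions}

\begin{lem}\label{lem:circle}
Let $N$ be a closed oriented $q$-manifold with a smooth circle action whose fixed points are isolated. Let $\tau:N\to B$ classify its tangent bundle. Then there are an integer $n>0$ and a homomorphism $\QQ\to H_q(E,A)$ whose composite with
$$\nu_*:H_q(E,A)\to H_q(B,A)=H_q(B;\QQ)$$
sends $1$ to $n\,\tau_*[N]$.
\end{lem}

\begin{proof}
Let $\Phi$ be the finite set of fixed points. The action is linear in a suitable chart around each of them. So we can choose an invariant Riemannian metric on $N$ which is flat near $\Phi$. Consider the map of pairs
$$\iota:(N_{hD},\Phi_{hD})\longrightarrow(N_{hS^1},\Phi_{hS^1}).$$
On each member of the pair, its homotopy fiber is the space $B\QQ$ of (\ref{eq:fiber}). So $\iota$ is a mod $p$ equivalence for all $p$, and there is an exact sequence
\begin{equation}\label{eq:exact}
Q\longrightarrow H_q(N_{hD},\Phi_{hD})\stackrel{\iota_*}{\longrightarrow}H_q(N_{hS^1},\Phi_{hS^1})
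\end{equation}
in which $Q$ is a $\QQ$-vector space.

Let $N'$ be the complement in $N$ of small invariant open discs around the fixed points. The circle acts on $N'$ with finite stabilizers. By excision,
$$H_q(N_{hS^1},\Phi_{hS^1};\QQ)\cong H_q(N'/S^1,\partial N'/S^1;\QQ),$$
and this vanishes because $N'/S^1$ is an orbifold of dimension $q-1$. So the last group in (\ref{eq:exact}) is a torsion group. Hence some positive multiple $n[N]$ of the image of the fundamental class in the middle group comes from $Q$. This gives a homomorphism
\begin{equation}\label{eq:div}
\QQ\longrightarrow H_q(N_{hD},\Phi_{hD}),\qquad 1\mapsto n[N].
\end{equation}

Now consider the map $N_{hD}\to E$ of (\ref{eq:classify}). A small disc around a fixed point $x$ is equivariantly isometric to a Euclidean disc, on which the circle acts through a homomorphism $\rho_x:S^1\to G$. So the restriction of this map to $\{x\}_{hD}=BD$ is homotopic to $\lambda\circ B\rho_x$. Let $L=\bigvee_pBD_p$. The canonical map $L\to BD$ is an integral homology equivalence. By Proposition \ref{prop:flat} iii), and because $E$ is simply connected, there is a homotopy commutative square
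$$\xymatrix{\Phi\times L\ar[r]\ar[d]&A\ar[d]\\ N_{hD}\ar[r]&E.}$$
A choice of homotopy induces a homomorphism
$$H_q(N_{hD},\Phi_{hD})\cong H_q(N_{hD},\Phi\times L)\longrightarrow H_q(E,A),$$
which is compatible with $H_q(N_{hD})\to H_q(E)$. The composite $N\to E\to B$ is $\tau$. So composing with (\ref{eq:div}) gives the desired homomorphism.
\end{proof}

\begin{prop}\label{prop:top}
The homomorphism $\nu_*:H_q(E,A)\to H_q(B;\QQ)$ has a section.
\end{prop}

\begin{proof}
If $q$ is odd, the target is zero. If $q$ is even, $H^q(B;\QQ)$ has a basis consisting of $e$ and the Pontryagin monomials of degree $q$. Consider the sphere $S^q$, together with all products $\CP^{2i_1}\times\cdots\times\CP^{2i_r}$ of real dimension $q$. The sphere has Euler number $2$, and its Pontryagin numbers vanish. By Thom's theorem \cite[Theorem 16.8]{MS}, the products have a nonsingular matrix of Pontryagin numbers. So the classes $\tau_*[N]$ of these manifolds form a basis of $H_q(B;\QQ)$.

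Each of these manifolds has a circle action with isolated fixed points. On $S^q\subset\mathbb{C}^{q/2}\oplus\RR$, use scalar multiplication on the first summand. On a projective space, use a linear action with distinct weights, and on a product, use the diagonal action. The sum of the homomorphisms from Lemma \ref{lem:circle} is a map from a $\QQ$-vector space to $H_q(E,A)$ whose composite with $\nu_*$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y_1=A$. For $k=2,\dots,q$, we use Lemma \ref{lem:attach} to extend $Y_{k-1}\to E$ to a map $Y_k\to E$ such that $Y_k$ is simply connected and $Y_k\to B$ is a $k$-stage. For $k<q$, the required section exists by (\ref{eq:conn}). For $k=q$, compose the section of Proposition \ref{prop:top} with the map $H_q(E,A)\to H_q(E,Y_{q-1})$.

By Proposition \ref{prop:recog}, $Y_q$ is homotopy equivalent to $Z_q$ over $B$. So $Z_q\to B$ lifts through $\nu$. The second statement follows, since the classifying map of a $\QQ$-admissible bundle factors through $Z_q$.
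\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Condition 1) implies 2) by Theorems \ref{thm:main} and \ref{thm:haefliger}. If 2) holds, then $\xi$ is isomorphic to the normal bundle of a Riemannian foliation. By Theorem \ref{thm:pasternack}, the Chern--Weil homomorphism $S\to\Omega^*(M)$ then factors through $\overline S$. So it extends over $S\otimes \Lambda W$, which gives 3). Condition 3) implies 4) by Proposition \ref{prop:criteria} i).

An open manifold of dimension at most $2q$ is homotopy equivalent to a simplicial complex of dimension less than $2q$. In that case, 3) implies 1) by Proposition \ref{prop:criteria} iii). In the remaining cases, 4) implies 1) by Proposition \ref{prop:criteria} ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
The characteristic homomorphism is induced by the composite $S\to\QQ\to\APL(M;\QQ)$, which factors through $\overline S$. So the normal bundle is $\QQ$-admissible.
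\end{proof}

\subsection{Some examples}

\begin{ex}
Let $M$ be an open manifold of any dimension. A co-oriented plane field of codimension two on $M$ is homotopic to a Riemannian foliation if and only if its normal bundle satisfies $e^2=0$ in $H^4(M;\QQ)$. In codimension three the condition is $p_1=0$, and in codimension five it is $p_1^2=p_2=0$, again in rational cohomology. The corresponding integral classes need not vanish.
\end{ex}

\begin{ex}
Spheres are formal, and an element of $\pi_k(B)$ has vanishing rational characteristic classes exactly when it has finite order. So for $k>q$, the image of
$$\nu_*:\pi_k(BR\Gamma_q^+)\to\pi_k(BSO(q))$$
is exactly the torsion subgroup. Equivalently, the connecting map $SO(q)\to FR\Gamma_q$ kills precisely the torsion in $\pi_{j}(SO(q))$ for $j\geq q$. That this map is essential for $q\ge 3$ is shown in \cite{Hurder08}.
\end{ex}

\begin{ex}
Condition 4) of Theorem \ref{thm:fol} is not sufficient in general. The obstruction is a Massey product, of the kind found by Shulman \cite{Shulman}. Let $q=4$, and let
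$$K=(S^4\vee S^4)\cup_{[\iota_1,[\iota_1,\iota_2]]}e^{11}.$$
The group $\pi_4(B)$ has rank two, and $\pi_{10}(B)$ is finite. So there is a map $K\to B$ inducing an isomorphism on $H^4(-;\QQ)$. The characteristic classes of the corresponding bundle vanish above degree $4$, for reasons of degree. However, $H^4(K;\RR)$ supports a nonzero triple Massey product with no indeterminacy, and all such products vanish in $\overline S\otimes\RR$. So the bundle is not $\RR$-admissible.
\end{ex}

\section{Splitting Off a Sphere}\label{sec:sphere}

If $\pi_q(F)$ were divisible, Proposition \ref{prop:top} would be automatic. We now show that it is not divisible. The reason is that a sufficiently generic germ of a metric is a closed point of $\R$ with no automorphisms, so one can count how many times a $q$-cycle passes through it.

For a Riemannian metric with Laplacian $\Delta$ and scalar curvature $s$, put
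$$I_j=\Delta^{j-1}s,\qquad I=(I_1,\dots,I_q),\qquad J=(I_1,\dots,I_{q+1}).$$
These functions are preserved by local isometries.

\begin{lem}\label{lem:generic}
There is a metric $g$ on $\RR^q$, equal to the Euclidean metric $g_0$ outside the unit ball, such that $I$ is a local diffeomorphism at $0$ and $J(x)\ne J(0)$ for all $x\neq0$.
\end{lem}

\begin{proof}
Let $f$ be a function supported in the open unit ball and equal to $\sum_{i=1}^qx_i|x|^{2i}$ near $0$. For the metric $e^{2\varepsilon f}g_0$, we have
$$I_j=c\,\varepsilon\,\Delta_0^jf+O(\varepsilon^2)$$
in the $C^1$-norm, where $\Delta_0$ is the Euclidean Laplacian and $c=-2(q-1)$. The polynomial $\Delta_0^j(x_i|x|^{2i})$ is zero for $i<j$, is a nonzero multiple of $x_j$ for $i=j$, and vanishes to order at least three for $i>j$. So for small $\varepsilon\neq0$, the map $I$ is a local diffeomorphism at $0$. Fix such an $\varepsilon$, and call the resulting metric $g_1$. Choose an open disc $O$ around $0$, inside the unit ball, such that $I$ embeds the closure of $O$.

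Let $\chi$ be a cutoff function supported in $O$ and equal to $1$ near $0$. For $t\in\RR^{q+1}$, put
$$g(t)=\exp\Big(2\chi\sum_{j=1}^{q+1}t_j|x|^{2j}\Big)\,g_1.$$
The number $I_j(0)$ depends only on the $2j$-jet of the metric at $0$, hence only on $t_1,\dots,t_j$. Its derivative with respect to $t_j$ at $t=0$ is $c\,\Delta_0^j|x|^{2j}\ne0$. So $t\mapsto J(0)$ is a local diffeomorphism at $t=0$. On the other hand, the set $J(\RR^q\setminus O)\subset\RR^{q+1}$ is independent of $t$ and has measure zero. Choose $t$ such that $J(0)$ lies outside this set, and so small that $I$ still embeds $O$. Then $g=g(t)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $\gamma$ be the oriented germ at $0$ of the metric $g$ of Lemma \ref{lem:generic}. We claim that in any oriented Riemannian $q$-manifold, the points whose germ is isomorphic to $\gamma$ form a closed set. Suppose that a sequence $(x_n)$ of such points converges to $x$. The norm of $dI_1\wedge\dots\wedge dI_q$ has the same nonzero value at every $x_n$, hence also at $x$. So $I$ is injective near $x$. Since $I(x_n)$ is constant, $x_n=x$ for large $n$. This proves the claim.

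The germs which are not isomorphic to $\gamma$ therefore form an open substack $\U\subset\R$. Let $O$ be an open disc around $0$ in $(\RR^q,g)$ on which $I$ is injective. A germ of an isometry between two points of $O$ preserves $I$, so it is a germ of the identity. Hence $O\to\R$ is an open embedding. The open substacks $\U$ and $O$ cover $\R$, and their intersection is $O\setminus\{0\}$. So there is a homotopy pushout
$$\xymatrix{O\setminus\{0\}\ar[r]\ar[d]&B\U\ar[d]\\ O\ar[r]&E.}$$
The homotopy cofiber of $B\U\to E$ is thus $S^q$. Let $\kappa:E\to S^q$ be the collapse map.

Let $N$ be the non-Hausdorff Riemannian manifold obtained by gluing $(\RR^q,g)$ to $(\RR^q,g_0)$ by the identity map of the complement of the closed unit ball. Computing with these two charts, we see that $N$ has the homotopy type of $S^q$. Likewise, if $0$ denotes the origin of the first chart, then $N\setminus\{0\}$ is contractible. By Lemma \ref{lem:generic}, the preimage of $\U$ under $N\to\R$ is exactly $N\setminus\{0\}$. So the composite
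$$N\longrightarrow E\stackrel{\kappa}{\longrightarrow}S^q$$
is the map which collapses $N\setminus\{0\}$, and it is a weak homotopy equivalence. Finally, the tangent bundle of $N$ is trivial, so $N\to E$ lifts to $F$.
\end{proof}

\begin{cor}
For every $k$, the group $\pi_k(S^q)$ is a direct summand of $\pi_k(FR\Gamma_q)$. In particular, $\pi_q(FR\Gamma_q)$ has an infinite cyclic summand, so it is not isomorphic to $\RR$.
\end{cor}

\appendix

\section{Results Used from the Literature}\label{sec:cited}

Besides standard homotopy theory, the proofs rely on the following four theorems.

\begin{thm}[Haefliger \cite{Haefliger}]\label{thm:haefliger}
Let $M$ be an open manifold, and let $H\subset TM$ be a co-oriented plane field of codimension $q$. If the classifying map of $TM/H$ lifts up to homotopy through $\nu$, then $H$ is homotopic to the tangent bundle of a Riemannian foliation.
\end{thm}

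\begin{thm}[Pasternack \cite{Pasternack}]\label{thm:pasternack}
For a transversely oriented Riemannian foliation of codimension $q$, every Chern--Weil form of the transverse Levi-Civita connection of degree greater than $q$ vanishes identically.
\end{thm}

\begin{thm}[Hurder \cite{Hurder81}]\label{thm:hurder}
For $q\geq2$, the space $FR\Gamma_q$ is $(q-1)$-connected.
\end{thm}

The last two theorems are also stated in \cite[Sections 2 and 3]{Hurder08}.

\begin{dfn}
Let $G$ be a compact Lie group and $p$ a prime. A closed subgroup $P$ is \textbf{$p$-toral} if its identity component is a torus and $\pi_0(P)$ is a $p$-group. It is \textbf{$p$-stubborn} if, in addition, $N_G(P)/P$ is finite and has no nontrivial normal $p$-subgroup. We denote by $\mathcal{O}_p$ the category whose objects are the orbits $G/P$ with $P$ $p$-stubborn, and whose morphisms are the $G$-maps.
\end{dfn}

\begin{thm}[Jackowski--McClure--Oliver {\cite[Section 1]{JMO}}]\label{thm:jmo}
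The category $\mathcal{O}_p$ has finitely many isomorphism classes of objects and finite morphism sets, and the map
$$\hocolim_{G/P\in\mathcal{O}_p}\ (G/P)_{hG}\longrightarrow BG$$
is a mod $p$ equivalence.
\end{thm}

\end{document}
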